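\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\vv}{\langle v\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\title[Gaussian upper bounds for the Landau equation]{A short proof of Gaussian upper bounds for the inhomogeneous Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Snelson showed that bounded weak solutions of the inhomogeneous Landau equation with hard potentials immediately acquire Gaussian upper bounds in velocity, as long as their mass, energy, and entropy densities are controlled. We give a short, self-contained proof, based on comparison with one explicit barrier. The proof also sharpens the theorem: the rate of Gaussian decay depends only on the hydrodynamic bounds, and does not degenerate as $t\to 0$.
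\end{abstract}

\maketitle

\section{Introduction}

We study the Landau equation for a particle density $f(t,x,v)\geq 0$ on $[0,T]\times\R^d\times\R^d$, $d\geq 2$:
\begin{equation}\label{e:main}
\partial_t f + v\cdot\nabla_x f = \nabla_v\cdot(a\nabla_v f) + b\cdot\nabla_v f + cf,
\end{equation}
where
\begin{align*}
a(t,x,v) &= \int_{\R^d} |v-z|^\gamma\left(|v-z|^2 I - (v-z)\otimes(v-z)\right) f(t,x,z)\dd z,\\
b(t,x,v) &= (d-1)\int_{\R^d} |v-z|^\gamma (v-z) f(t,x,z)\dd z,\\
c(t,x,v) &= (d-1)(d+\gamma)\int_{\R^d} |v-z|^\gamma f(t,x,z)\dd z.
\end{align*}
The usual constant in front of the collision operator has been absorbed into $f$. Hard potentials correspond to $\gamma\in(0,1]$. We allow any $\gamma>0$, since this requires no extra work.

Let $M_f$, $E_f$, and $H_f$ be the integrals in $v$ of $f$, $|v|^2f$, and $f\log f$. Our standing hypothesis is that these mass, energy, and entropy densities obey
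\begin{equation}\label{e:hydro}
0<m_0\leq M_f(t,x)\leq M_0,\qquad E_f(t,x)\leq E_0,\qquad H_f(t,x)\leq H_0
\end{equation}
on $[0,T]\times\R^d$. Constants determined by $d,\gamma,m_0,M_0,E_0,H_0$ are called \emph{universal}. So that $a$ is locally bounded, we also suppose
\begin{equation}\label{e:G0}
G_f(t,x) := \int_{\R^d}|v|^{\gamma+2}f(t,x,v)\dd v\leq G_0
\end{equation}
for some finite $G_0$. As in \cite{snelson}, a \emph{weak solution} has $f$, $\nabla_v f$, and $(\partial_t+v\cdot\nabla_x)f$ in $L^2_{loc}([0,T]\times\R^{2d})$ and satisfies \eqref{e:main} in the sense of distributions. No periodicity or decay in $x$ is required.

\begin{theorem}\label{t:main}
Let $\gamma>0$. There are universal constants $C,\alpha>0$ such that every bounded weak solution of \eqref{e:main} satisfying \eqref{e:hydro} and \eqref{e:G0} obeys
\begin{equation}\label{e:gaussian}
f(t,x,v)\leq \exp\left(C(1+t^{-2/\gamma}) - \alpha|v|^2\right), \qquad (t,x,v)\in(0,T]\times\R^{2d},
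\end{equation}
and $G_f(t,x)\leq C(1+t^{-1})$. In particular, $C$ and $\alpha$ are independent of $G_0$, $\|f\|_{L^\infty}$, and $T$.
\end{theorem}

The main theorem of Snelson \cite[Theorem 1.1]{snelson} consists of two bounds for $\gamma\in(0,1]$. The first is $f\leq K(t)e^{-\alpha|v|^2}$, with $K$ and $\alpha$ depending on $G_0$. The second is $f\leq J(t)e^{-\beta(t)|v|^2}$, with $J$ and $\beta$ universal but $\beta(t)\to0$ as $t\to 0$. Both follow from \eqref{e:gaussian}, with $K(t)=J(t)=\exp(C(1+t^{-2/\gamma}))$ and $\beta(t)=\alpha t/(1+t)$. We do not revisit the lower bounds or the smoothing result of \cite{snelson}.

The idea of the proof is to regard a bound on $G_f$ as a velocity scale. Suppose $G_f\lesssim r^\gamma$ for a suitable large radius $r=r(t)$, and let
\[
\Psi = e^{\alpha(2r^2-|v|^2)}.
\]
For $|v|\geq r$, the contribution of $G_f$ to the coefficients is no larger than that of the mass and energy, so $\Psi$ is a supersolution with a universal $\alpha$. For $|v|\leq r$, we have $\Psi\geq e^{\alpha r^2}$, so any bound on $f$ that is polynomial in $r$ gives $f\leq\Psi$. By comparison, $f\leq\Psi$ everywhere. Then velocities beyond $2r$ contribute a bounded amount to $G_f$, and the others contribute at most $(2r)^\gamma E_0$. This halves the bound on $G_f$ that we started from, and so $G_0$ drops out.

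\subsection{Related work}

In the spatially homogeneous case, Desvillettes-Villani \cite{DV} showed that hard potentials generate all polynomial moments. Fournier-Heydecker \cite[Proposition 6]{FH} later obtained $\int e^{\alpha|v|^2}f\dd v\leq C\exp(Ct^{-2/\gamma})$, and \eqref{e:gaussian} is a pointwise, inhomogeneous counterpart of their estimate. For the inhomogeneous equation under \eqref{e:hydro}, Golse-Imbert-Mouhot-Vasseur \cite{GIMV} proved local H\"older estimates. Cameron-Silvestre-Snelson \cite{CSS} used Gaussian barriers to propagate decay when $\gamma\in(-2,0]$, in the spirit of the work of Gamba-Panferov-Villani \cite{GPV} on the Boltzmann equation. More recently, Fern\'andez-Real, Ros-Oton, and Weidner \cite{FRW} derived $L^\infty$ bounds from control of mass, pressure, and moments, and Golding-Henderson-Silvestre \cite{GHS} propagated polynomial decay under a bound on $\|(1+|v|)^{d+\gamma}f\|_{L^1_tL^\infty_{x,v}}$.

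The only earlier proof of the generation of Gaussian bounds in our setting that we know of is the one in \cite{snelson}. Three ideas come from that paper: an $L^\infty$ estimate with polynomial dependence on $G_f$, a barrier of the form $\exp(Ct^{-2/\gamma}-\alpha|v|^2)$, and the use of the barrier and the energy to improve the bound on $G_f$. There, a global $L^\infty$ bound is obtained by tracking constants through the De Giorgi argument of \cite{GIMV}, and then applying the rescaled estimates and the anisotropic change of variables of \cite{CSS}. The barrier has $\alpha\approx 1/G_0$. The constant $G_0$ is removed by an interpolation with a time-dependent exponent, iterated along a geometric sequence of times, after which the barrier is applied again. Tying the barrier to the radius $r$ lets us dispense with the rescaling, the change of variables, the global $L^\infty$ bound, the interpolation, and the sequence of times.

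The two analytic tools that remain are proved here from one energy inequality. The first is a crude local bound (Proposition \ref{p:local}), for which we claim no novelty. Moser iteration with Kolmogorov's fundamental solution is due to Pascucci-Polidoro \cite{PP}, Lemma \ref{l:sobolev} is a case of an estimate of Guerand-Mouhot \cite{GM}, and the dependence on ellipticity is studied in detail by Dietert-Mouhot-Niebel-Zacher \cite{DMNZ}. Working with powers of a single cutoff is a familiar device from elliptic theory. The second tool is a comparison principle (Proposition \ref{p:compare}). In \cite{snelson} this is quoted from \cite{CSS}, which concerns $\gamma\leq 0$. For $\gamma>0$ it needs its own argument, because $c$ is unbounded and $a$ grows faster than quadratically. Ours adapts the maximum principle for domains of small measure; see Berestycki-Nirenberg \cite{BN}.

\subsection{Notation}

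The symbols $\nabla$, $\Delta$, and $D^2$ refer to the variable $v$. We set $\vv=(1+|v|^2)^{1/2}$, $|v\wedge\xi|^2=|v|^2|\xi|^2-(v\cdot\xi)^2$, and
\[
\cT=\partial_t+v\cdot\nabla_x,\qquad Lg=\nabla\cdot(a\nabla g)+b\cdot\nabla g+cg.
\]
Differentiating the kernels gives $b=-\nabla\cdot a$ and $c=\nabla\cdot b$. Hence $Lg=\tr(aD^2g)+cg$ for smooth $g$. The sign $\lesssim$ hides a universal factor.

Inequalities are understood almost everywhere. By the H\"older estimate of \cite{GIMV} for kinetic equations with bounded, uniformly elliptic coefficients, $f$ has a representative that is continuous for $t>0$, and for that representative Theorem \ref{t:main} holds at every point. We make no other use of \cite{GIMV}.

\section{Preliminaries}

From now on, $f$ is as in Theorem \ref{t:main}. We begin with the standard bounds on the coefficients. Part (a) goes back to \cite[Proposition 4]{DV} and \cite[Lemma 3.1]{silvestre}.

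\begin{lemma}\label{l:abc}
\begin{enumerate}
\item[(a)] There is a universal $\lambda>0$ such that
\[
a\xi\cdot\xi\geq\lambda\vv^\gamma\left(|\xi|^2+|v\wedge\xi|^2\right),\qquad \xi\in\R^d.
\]
In particular, $a\geq\lambda I$ and $\tr a\geq\lambda|v|^{\gamma+2}$.
\item[(b)] With $W=\vv^\gamma+G_f(t,x)$,
\[
|a|\lesssim\vv^2W,\qquad |b|\lesssim\vv W,\qquad 0\leq c\lesssim W,\qquad av\cdot v\lesssim|v|^2W.
\]
\item[(c)] As $|v|\to\infty$, uniformly in $(t,x)$ (at a rate that may depend on $G_0$),
\[
|v|^{-\gamma-2}\tr a\to(d-1)M_f,\qquad |v|^{-\gamma}c\to(d-1)(d+\gamma)M_f.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We suppress $t$ and $x$. The definition of $a$ reads
\begin{equation}\label{e:form}
a\xi\cdot\xi=\int|v-z|^\gamma\,|(v-z)\wedge\xi|^2f(z)\dd z.
\end{equation}

(a) Let $|\xi|=1$ and $\ell=v+\R\xi$, so that $|(v-z)\wedge\xi|=\dist(z,\ell)$. With $R^2=2E_0/m_0$, the ball $B_R$ carries mass at least $m_0/2$. Since $f\log_+f\leq f\log f+|z|^2f+e^{-|z|^2}$, we have $\int f\log_+f\leq H_1$ for a universal $H_1$. Thus $\int_Zf\leq N|Z|+H_1/\log N$ for every measurable set $Z$ and every $N>1$. It follows that for some universal $\delta>0$, the part of $B_R$ within distance $\delta$ of $\ell$ carries mass at most $m_0/4$. The rest of $B_R$ carries mass at least $m_0/4$, and there
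\[
|v-z|\geq\max\{\delta,|v|-R\}\gtrsim\vv,\qquad \dist(z,\ell)\geq\max\{\delta,|v\wedge\xi|-R\}\gtrsim1+|v\wedge\xi|.
\]
Inserting this in \eqref{e:form} proves (a).

(b) The first three bounds follow from $|v-z|^s\lesssim\vv^s+|z|^{\gamma+2}$ for $0\leq s\leq\gamma+2$. For the last, take $\xi=v$ in \eqref{e:form} and use $|(v-z)\wedge v|\leq|z||v|$.

(c) For $s\in\{\gamma,\gamma+2\}$ and $\eps>0$, integrate the inequality $\big||v-z|^s-|v|^s\big|\leq\eps|v|^s+C_\eps|z|^s$ against $f(z)$, and note that $\tr a=(d-1)\int|v-z|^{\gamma+2}f(z)\dd z$.
\end{proof}

For $p\geq1$, we call a bounded function $g\geq0$ a \emph{$p$-subsolution} if $\nabla g,\cT g\in L^2_{loc}((0,T]\times\R^{2d})$ and, in the sense of distributions,
\begin{equation}\label{e:sub}
\cT g\leq\nabla\cdot(a\nabla g)+b\cdot\nabla g+pcg.
\end{equation}
By density, \eqref{e:main} and \eqref{e:sub} can be tested against any $\zeta\geq0$ with compact support in $(0,T]\times\R^{2d}$ and $\zeta,\nabla\zeta\in L^2$. The Sobolev chain rule applies to $\cT$, which is a partial derivative in the coordinates $(t,x-tv,v)$.

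\begin{lemma}\label{l:energy}
\begin{enumerate}
\item[(a)] For $p\geq2$, the function $f^p$ is a $p$-subsolution.
\item[(b)] If $\Phi(t,v)\geq0$ is smooth for $t>0$ and $\partial_t\Phi\geq L\Phi$ on $\{f>\Phi\}$, then $(f-\Phi)_+$ is a $1$-subsolution.
\item[(c)] Let $g$ be a $p$-subsolution, let $\phi\geq0$ be $C^1$ with bounded support, and let $u=\phi g$. Then for almost all $0<s<t<T$,
\begin{equation}\label{e:energy}
\frac12\|u(t)\|_{L^2}^2+\int_s^t\!\!\iint a\nabla u\cdot\nabla u\leq\frac12\|u(s)\|_{L^2}^2+\int_s^t\!\!\iint\cE_p(\phi)\,g^2,
\end{equation}
where $\cE_p(\phi)=\phi|\cT\phi|+|a||\nabla\phi|^2+|b|\phi|\nabla\phi|+pc\phi^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), test \eqref{e:main} against $pf^{p-1}\zeta$. For (b), test the equation for $f-\Phi$ against $\min\{(f-\Phi)_+/\delta,1\}\zeta$ and let $\delta\to0$. In both cases we discard the term containing $\zeta\,a\nabla h\cdot\nabla h\geq0$, where $h=f$ or $h=f-\Phi$. For (c), test \eqref{e:sub} against $\phi^2g\,\mathbf 1_{(s,t)}$ and use
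\[
\phi^2g\,\cT g=\tfrac12\cT(u^2)-g^2\phi\,\cT\phi,\qquad a\nabla g\cdot\nabla(\phi^2g)=a\nabla u\cdot\nabla u-g^2a\nabla\phi\cdot\nabla\phi,
\]
together with $\int\phi^2g\,b\cdot\nabla g\dd v=-\int g^2\left(\phi\,b\cdot\nabla\phi+\tfrac12c\phi^2\right)\dd v$.
\end{proof}

The next estimate is proved in Appendix \ref{s:A}. The value of $P$ plays no role later.

\begin{proposition}\label{p:local}
Let $t_0\in(0,T]$, $\tau=\frac12\min\{1,t_0\}$, $R\geq1$, and $\Lambda\geq R+\tau^{-1}$. Suppose that $|a|+|b|+c\leq\Lambda$ on $[t_0-\tau,t_0]\times\R^d\times B_{2R}$. Then, with $P=8d+8$,
\[
f\lesssim\Lambda^P\quad\text{on }[t_0-\tau/2,t_0]\times\R^d\times B_R.
\]
\end{proposition}

\section{Gaussian decay}

We first prove the comparison principle. For any real $k$, Lemma \ref{l:abc}(b) and (c) give
\begin{equation}\label{e:power}
\frac{L\vv^{-k}}{\vv^{-k}}=k(k+2)\frac{av\cdot v}{\vv^4}-k\frac{\tr a}{\vv^2}+c=(d-1)(d+\gamma-k)M_f|v|^\gamma+o(|v|^\gamma)
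\end{equation}
as $|v|\to\infty$, uniformly in $(t,x)$. So the usual trick of adding a growing power of $\vv$ to the barrier is not available. We add a decaying power instead, and use \eqref{e:G0} to see that $f$ can exceed it only on a thin set.

\begin{proposition}\label{p:compare}
Let $\Psi(t,v)\geq0$ be smooth for $t>0$, with $\Psi(t,v)\to\infty$ as $t\to0$ for every $v$. If $\partial_t\Psi\geq L\Psi$ on $\{f>\Psi\}$, then $f\leq\Psi$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. In this proof only, constants may depend on $G_0$ and $\eps$. Let $k=d+\gamma+\frac12$. By \eqref{e:power} and $M_f\geq m_0$, there is $B\geq0$ such that $L\vv^{-k}\leq B\vv^{-k}$ everywhere. By Lemma \ref{l:energy}(b),
\[
g=\left(f-\Psi-\eps e^{Bt}\vv^{-k}\right)_+
\]
is a $1$-subsolution. It suffices to show that $g=0$.

Let $\phi=(1+|x|^2+|v|^2)^{-d-\gamma}$ and $u=\phi g$. Take a smooth cutoff $\chi$ equal to $1$ on the unit ball of $\R^{2d}$, and put $\phi_R=\chi(x/R,v/R)\phi$ for $R\geq1$. Then $|\cT\phi_R|+\vv|\nabla\phi_R|\leq C\phi$ uniformly in $R$. Lemma \ref{l:abc}(b) gives $\cE_1(\phi_R)\leq C_1\vv^\gamma\phi^2$, which is integrable on $\R^{2d}$. We let $R\to\infty$ and then $s\to0$ in \eqref{e:energy}. Since $f$ is bounded and $\Psi(s,v)\to\infty$, dominated convergence gives $\|u(s)\|_{L^2}\to0$, and we obtain
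\begin{equation}\label{e:gronwall}
\frac12\|u(t)\|_{L^2}^2+\int_0^t\!\!\iint a\nabla u\cdot\nabla u\leq C_1\int_0^t\!\!\iint\vv^\gamma u^2<\infty.
\end{equation}

We now absorb the large velocities into the left-hand side. Fix $(t,x)$ and an integer $j\geq1$. Polar coordinates $v=\rho\omega$ identify the shell $S_j=\{j<|v|<j+1\}$ with the cylinder $(j,j+1)\times\mathbb S^{d-1}$, whose volume element is $\mathrm d\nu=\mathrm d\rho\dd\omega=|v|^{1-d}\dd v$. Where $u>0$ we have $f>\eps\vv^{-k}$. By \eqref{e:G0} and the choice of $k$,
\[
\nu\left(S_j\cap\{u>0\}\right)\leq\eps^{-1}\int_{S_j}|v|^{1-d}\vv^kf\dd v\leq Cj^{-1/2}.
\]
The cylinders are all isometric, so the Sobolev embedding $H^1\subset L^{2d/(d-1)}$ holds on them with one constant. Combined with H\"older's inequality, it gives
\[
\int_{S_j}u^2\dd\nu\leq Cj^{-1/(2d)}\int_{S_j}\left(|\partial_\rho u|^2+|\nabla_\omega u|^2+u^2\right)\dd\nu.
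\]
Here $|\partial_\rho u|\leq|\nabla u|$ and $|\nabla_\omega u|=|v\wedge\nabla u|$. Multiplying by $j^{\gamma+d-1}$ and using Lemma \ref{l:abc}(a), we get
\[
\int_{S_j}\vv^\gamma u^2\dd v\leq Cj^{-1/(2d)}\int_{S_j}\left(a\nabla u\cdot\nabla u+\vv^\gamma u^2\right)\dd v.
\]
Hence $C_1\int_{S_j}\vv^\gamma u^2\dd v\leq\int_{S_j}a\nabla u\cdot\nabla u\dd v$ for all $j\geq j_0$, with $j_0$ independent of $(t,x)$. On the remaining set $\{|v|\leq j_0\}$, the weight $\vv^\gamma$ is bounded. Thus \eqref{e:gronwall} reduces to $\|u(t)\|_{L^2}^2\leq C\int_0^t\|u(s)\|_{L^2}^2\dd s$, and $u=0$ by Gr\"onwall's lemma.
\end{proof}

For $A\geq1$, define the radius $r=r(t)\geq A^{1/\gamma}$ by
\[
r(t)^\gamma=A(1+t^{-1}),
\]
and consider the statement
\begin{equation}\label{e:HA}
G_f(t,x)\leq2^{\gamma+2}E_0\,r(t)^\gamma\quad\text{on }(0,T]\times\R^d.\tag{$\mathrm H_A$}
\end{equation}
By \eqref{e:G0}, it is true for all large $A$.

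\begin{lemma}\label{l:barrier}
There are universal constants $\alpha>0$ and $A_0\geq1$ such that if $A\geq A_0$ and \eqref{e:HA} holds, then
\[
f(t,x,v)\leq\Psi(t,v):=e^{\alpha(2r(t)^2-|v|^2)}.
\]
\end{lemma}

\begin{proof}
First let $|v|\geq r(t)$. Then \eqref{e:HA} gives $W\lesssim|v|^\gamma$ in Lemma \ref{l:abc}(b). Also $-rr'=Ar^{2-\gamma}/(\gamma t^2)\leq r^{\gamma+2}/(\gamma A)$. Therefore, with $C_2$ universal,
\begin{align*}
\frac{L\Psi-\partial_t\Psi}{\Psi}&=4\alpha^2av\cdot v-2\alpha\tr a+c-4\alpha rr'\\
&\leq\left(C_2\alpha^2-2\lambda\alpha+\frac{C_2}{A^{2/\gamma}}+\frac{4\alpha}{\gamma A}\right)|v|^{\gamma+2}.
\end{align*}
Choose $\alpha=\lambda/C_2$. For $A_0$ large, the right-hand side is negative.

Next we treat $|v|\leq r(t)$. Fix $t_0\in(0,T]$, let $\tau$ be as in Proposition \ref{p:local}, and put $R=r(t_0/2)$. We have $\tau^{-1}\leq2R^\gamma$, and $r(t)\leq R\leq2^{1/\gamma}r(t)$ for $t\in[t_0/2,t_0]$. By \eqref{e:HA} and Lemma \ref{l:abc}(b), Proposition \ref{p:local} applies with $\Lambda=CR^{\gamma+2}$. Since $t_0$ is arbitrary, there is a universal $C_3$ such that
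\[
f\leq C_3\,r^{(\gamma+2)P}\leq e^{\alpha r^2}\leq\Psi\quad\text{where }|v|\leq r(t).
\]
The middle inequality holds after enlarging $A_0$, because $r\geq A_0^{1/\gamma}$.

We have shown that $\partial_t\Psi\geq L\Psi$ on $\{f>\Psi\}$, so Proposition \ref{p:compare} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $A\geq A_0$ and suppose \eqref{e:HA} holds. By Lemma \ref{l:barrier}, $f\leq e^{-\alpha|v|^2/2}$ for $|v|\geq2r$. Splitting the integral at $|v|=2r$, we find
\[
G_f\leq(2r)^\gamma E_0+\int_{\R^d}|v|^{\gamma+2}e^{-\alpha|v|^2/2}\dd v\leq2^{\gamma+1}E_0\,r^\gamma.
\]
The last step holds after one more universal enlargement of $A_0$, since the integral is a universal constant and $r^\gamma\geq A_0$. In other words, $(\mathrm H_A)$ implies $(\mathrm H_{A/2})$ whenever $A\geq A_0$.

Starting from $A=2^jA_0$ with $j$ large, we conclude that $(\mathrm H_{A_0})$ holds. This is the stated bound on $G_f$, and Lemma \ref{l:barrier} with $A=A_0$ gives \eqref{e:gaussian}.
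\end{proof}

\appendix

\section{Proof of the local estimate}\label{s:A}

Let $n=2d+1$ and $\kappa=1+1/n$, so that $P=4(n+1)$. We write $\|\cdot\|_q$ for the norm of $L^q((t_0-\tau,t_0)\times\R^{2d})$, and recall that $\tau\leq1$.

\begin{lemma}\label{l:sobolev}
Let $u\geq0$ have bounded support and vanish for $t$ near $t_0-\tau$, with $u,\nabla u,\cT u\in L^2$. If $\cT u-\Delta u\leq\nabla\cdot X+Y$ with $X,Y\in L^2$, then
\[
\|u\|_{2\kappa}\lesssim\|X\|_2+\|Y\|_2.
\]
\end{lemma}

\begin{proof}
Kolmogorov's fundamental solution \cite{K} of $\cT-\Delta$ is $\Gamma_s(x-y-sw,v-w)$, where
\[
\Gamma_s(x,v)=s^{-2d}\,\Gamma(s^{-3/2}x,s^{-1/2}v),\qquad\Gamma(x,v)=\left(\tfrac{\sqrt3}{2\pi}\right)^de^{-3|x-v/2|^2-|v|^2/4}.
\]
It is positive, so Duhamel's formula holds as an inequality (test against nonnegative solutions of the adjoint problem). After an integration by parts in $w$, it reads
\[
u(t,x,v)\leq\int_0^{t-t_0+\tau}\!\!\iint\left[(s\nabla_x\Gamma_s+\nabla_v\Gamma_s)\cdot X+\Gamma_sY\right]\dd y\dd w\dd s,
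\]
with the kernels evaluated at $(x-y-sw,v-w)$, and $X,Y$ at $(t-s,y,w)$. After the measure-preserving substitution $(y,w)\mapsto(y+sw,w)$, the inner integral is an ordinary convolution.

Put $\theta=\frac12-\frac1{2\kappa}=\frac1{2n+2}$ and $\frac1q=1-\theta$. By scaling, both kernels have $L^q(\R^{2d})$ norm at most $Cs^{-1/2-2d\theta}$ for $s\leq1$. This power of $s$ lies in $L^q(0,1)$, because $n\theta<\frac12$ means $\frac12+2d\theta<1-\theta$. Young's inequality, first in $(x,v)$ and then in $t$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}]
Fix $x_0\in\R^d$. Choose a smooth $0\leq\eta\leq1$ that equals $1$ on $[t_0-\tau/2,t_0]\times B_1(x_0)\times B_R$, vanishes for $t$ near $t_0-\tau$ and for $(x,v)\notin B_2(x_0)\times B_{2R}$, and satisfies $|\cT\eta|\lesssim\Lambda$ and $|\nabla\eta|\lesssim1$.

For $p\geq2$, let $g=f^p$ and $m=Pp-2n$. Then $\cE_p(\eta^{m-1})\lesssim p^2\Lambda\,\eta^{2m-4}$, so \eqref{e:energy} and $a\geq\lambda I$ give
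\[
\|\eta^{m-1}\nabla g\|_2\lesssim p\Lambda\|\eta^{m-2}g\|_2.
\]
By \eqref{e:sub}, the function $u=\eta^mg$ satisfies $\cT u-\Delta u\leq\nabla\cdot X+Y$ with
\[
X=\eta^ma\nabla g-\nabla u,\qquad Y=\left(\eta^mb-a\nabla(\eta^m)\right)\cdot\nabla g+\left(pc\,\eta^m+\cT(\eta^m)\right)g.
\]
Since $|X|+|Y|\lesssim p\Lambda\,\eta^{m-1}(|\nabla g|+g)$, Lemma \ref{l:sobolev} yields
\[
\|\eta^mf^p\|_{2\kappa}\lesssim p^2\Lambda^2\|\eta^{m-2}f^p\|_2.
\]
Set $F=\eta^Pf$ and $\mathrm d\mu=\eta^{-P}\dd t\dd x\dd v$ on $\{\eta>0\}$. Because $4n\kappa=4n+4=P$, the last inequality says exactly that
\[
\|F\|_{L^{2\kappa p}(\mu)}\leq(Cp^2\Lambda^2)^{1/p}\|F\|_{L^{2p}(\mu)},
\]
with $C$ universal. We apply this with $p=p_i=2\kappa^i$ for $i\geq0$. Since $\sum2/p_i=n+1$ and $\sum(\log p_i)/p_i<\infty$, we obtain
\[
\|F\|_\infty\lesssim\Lambda^{n+1}\|F\|_{L^4(\mu)}\leq\Lambda^{n+1}\|F\|_\infty^{3/4}\|F\|_{L^1(\mu)}^{1/4}.
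\]
Finally, $\|F\|_{L^1(\mu)}=\int_{\{\eta>0\}}f\leq|B_2|M_0$, and $\|F\|_\infty$ is finite because $f$ is bounded. Hence $\|F\|_\infty\lesssim\Lambda^P$. This proves the proposition, as $F=f$ where $\eta=1$ and $x_0$ is arbitrary.
\end{proof}

\end{document}
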